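\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{mathtools,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\Cal}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\CalDist}{\mathsf{CalDist}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Hardness of Calibration Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qiao (2026) proved that the distance from calibration is $\NP$-hard to compute, both for distributions with noiseless labels and for distributions with a uniform marginal. That proof has a separate reduction for each case. The first is analyzed by calculus, and the second by rounding, a continuity estimate, and a classification of integer triples.

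We prove both statements by one reduction from Subset Sum, whose analysis takes two short paragraphs. The calibration distance of $f$ equals $\E[y]-\E[f(x)]$ exactly when some calibrated predictor lies above $f$ everywhere, and in our instances such a predictor directly exhibits a solution to Subset Sum. A variant of the reduction shows that neither case has a fully polynomial-time approximation scheme unless $\mathsf{P}=\NP$, which answers a question of Qiao.
\end{abstract}

\section{Introduction}
A probabilistic predictor is calibrated if the events to which it assigns probability $\alpha$ occur with frequency $\alpha$. B\l{}asiok, Gopalan, Hu, and Nakkiran~\cite{BGHN23} proposed to measure a failure of this property by the smallest average change in the predictions that repairs it. This quantity is the \emph{distance from calibration}.

Qiao~\cite{Qiao26} showed that it can be computed in polynomial time when the marginal is uniform and the labels are noiseless, and that it is $\NP$-hard under either assumption alone. Most of the hardness proof is spent on lower bounding the cost of every possible repair in a ``No'' instance, by different methods in the two cases. This prompts the following question:
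\begin{quote}
\centering\emph{Is there one reduction that covers both cases and avoids these cost estimates?}
\end{quote}
We give such a reduction.

\subsection{Problem Setup}
We use the notation of~\cite{Qiao26}. Let $\calD$ be a distribution on $\calX\times\{0,1\}$, where $\calX$ is finite, and let $\calD_x$ be its marginal on $\calX$. Probabilities and expectations are over $(x,y)\sim\calD$. Every marginal that we construct has full support, so we assume this throughout. The \emph{mean} of a nonempty set $A\subseteq\calX$ is
\[
    \mu(A)\coloneqq\Pr[y=1\mid x\in A].
\]
We call $\calD$ \emph{uniform} if $\calD_x$ is uniform, and \emph{noiseless} if every singleton has mean $0$ or $1$.

\paragraph{Distance from calibration.}
A \emph{predictor} is a function $g:\calX\to[0,1]$, and its \emph{level sets} are the nonempty sets $g^{-1}(\alpha)$. It is \emph{calibrated} if each level set $g^{-1}(\alpha)$ has mean $\alpha$. Writing $\Cal(\calD)$ for the set of calibrated predictors, the calibration distance of a predictor $f$ is
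\[
    \CalDist_{\calD}(f)\coloneqq\inf_{g\in\Cal(\calD)}\E\bigl[|f(x)-g(x)|\bigr].
\]

\paragraph{Model of computation.}
An input lists all the values $\calD(x,y)$ and $f(x)$ as rational numbers in binary.

\subsection{Overview of Results}
Our main contribution is a new proof of the following theorem.

\begin{theorem}[{\cite[Theorem 2]{Qiao26}}]\label{thm:main}
Exact computation of $\CalDist_{\calD}(f)$ is $\NP$-hard on noiseless distributions, and it is also $\NP$-hard on uniform distributions.
\end{theorem}

As in~\cite{Qiao26}, we give a many-one reduction to the problem of deciding whether $\CalDist_{\calD}(f)$ is at most a given rational number. The only outside result that we use is the $\NP$-hardness of Subset Sum.

The algorithms and sample bounds in~\cite{Qiao26} are separate results, which we do not revisit. One of them approximates the distance to additive error $\eps$ in time $(|\calX|/\eps)^{O(1/\eps)}$, and Qiao asks whether this can be improved to a fully polynomial-time approximation scheme (FPTAS). Our method also answers this question.

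\begin{theorem}\label{thm:no-FPTAS}
Unless $\mathsf{P}=\NP$, no algorithm approximates $\CalDist_{\calD}(f)$ to additive error $\eps$ in time polynomial in the input size and $1/\eps$. This holds on noiseless distributions, and also on uniform distributions.
\end{theorem}

\subsection{Related Work}
\paragraph{The original proof.}
The closest work is~\cite[Section 6]{Qiao26}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. For noiseless distributions, it reduces from Subset Sum, shows that a cheap calibrated predictor has at most three level sets, and minimizes a piecewise rational lower bound on the cost. For uniform distributions, it first proves that a balanced variant of Subset Sum is hard. It then rounds the instance, controls the rounding by a Lipschitz bound in total variation distance, excludes ``irregular'' partitions by a case analysis on integer triples, and treats the remaining partitions by merging parts. None of these intermediate results is needed here.

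We owe two ideas to that paper. One is to encode Subset Sum in the choice of level sets. The other is Equation~\eqref{eq:identity} below, which appears for the rounded instance in~\cite[Section 6.3]{Qiao26} as a relation between ``leftward'' and ``rightward'' costs. There it is one step of a quantitative estimate. Our contribution is a construction for which the equality case alone suffices.

\paragraph{Hardness of calibration.}
Kleinberg, Mullainathan, and Raghavan~\cite{KMR17} reduced Subset Sum to the existence of a nontrivial integral risk assignment that is calibrated and fair to two groups. Okati, Tsirtsis, and Gomez Rodriguez~\cite{OTGR23} reduced a variant of Partition to the existence of a two-cell calibrated classifier that is monotone within groups. Our proof also passes through a feasibility problem for calibrated predictors, but its side constraint is a pointwise lower bound and involves no groups.

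\paragraph{Fractional relaxations.}
If elements may be split among several predictions, one obtains the lower distance from calibration~\cite{BGHN23}, which can be approximated efficiently~\cite{BGHN23,HJTY24}. For uniform noiseless distributions, Qiao and Zheng~\cite{QZ24} bounded the gap between the two distances, and Wang and Yang~\cite{WY26} determined its worst-case order.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} contains the one lemma that we need. Section~\ref{sec:overview} explains the idea of the reduction, and Section~\ref{sec:discussion} discusses its limits. Theorems \ref{thm:main} and~\ref{thm:no-FPTAS} are proved in Sections \ref{sec:hardness} and~\ref{sec:approx}, respectively. Sections \ref{sec:prelim} and~\ref{sec:hardness} together form the complete proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Partitions and Level Sets}
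A partition of $\calX$ \emph{induces} the predictor that equals $\mu(A)$ on each part $A$. This predictor is calibrated, because a disjoint union of sets of mean $\alpha$ has mean $\alpha$. Conversely, a calibrated predictor is induced by its own level sets. Hence $\Cal(\calD)$ is finite and nonempty, and the infimum defining $\CalDist_{\calD}(f)$ is attained.

\subsection{Dominating Predictors}
We write $g\ge f$ if $g(x)\ge f(x)$ for all $x\in\calX$.

\begin{lemma}\label{lem:domination}
Let $\tau\coloneqq\E[y]-\E[f(x)]$. Then $\CalDist_{\calD}(f)\ge\tau$, with equality if and only if there is a calibrated predictor $g\ge f$.
\end{lemma}

\begin{proof}
If $g$ is calibrated, averaging over its level sets gives $\E[g(x)]=\E[y]$. Since $|t|=-t+2\max\{t,0\}$, it follows that
\begin{equation}\label{eq:identity}
    \E\bigl[|f(x)-g(x)|\bigr]=\tau+2\,\E\bigl[\max\{f(x)-g(x),0\}\bigr].
\end{equation}
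The last term is nonnegative, and it vanishes exactly when $g\ge f$. Now minimize over the finite set $\Cal(\calD)$.
\end{proof}

\section{Technical Overview}\label{sec:overview}
\paragraph{One unit of surplus.}
By Lemma~\ref{lem:domination}, it suffices to show that the existence of a calibrated $g\ge f$ is hard to decide. Think of the \emph{surplus} of a set as its probability mass with label $1$ minus its mass with label $0$. We arrange that, in suitable units, every element has an integer surplus and the whole domain has surplus $1$.

If $g\ge 1/2$ is calibrated, each of its level sets has nonnegative surplus. One level set therefore holds the single available unit, and all the others have surplus exactly $0$. So any nonconstant such $g$ exhibits a nonempty set of integers that sum to zero. To exclude the constant predictor, we take $f=1/2$ except at one element, where $f$ is slightly larger than $\E[y]$.

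\paragraph{Two cases at once.}
This argument prescribes the surpluses but leaves the masses free. Making each mass as small as its surplus allows gives a noiseless distribution. Making all masses equal gives a uniform one.

\section{Discussion}\label{sec:discussion}
\paragraph{The tractable case.}
In a distribution that is uniform and noiseless, all elements have surpluses of the same absolute value. There is then no room to encode a Subset Sum instance in the surpluses, which is consistent with the $O(|\calX|^4)$-time algorithm of~\cite{Qiao26}.

\paragraph{Faster approximation schemes?}
Since $\CalDist_{\calD}(f)\le1$, Theorem~\ref{thm:no-FPTAS} also excludes an FPTAS with multiplicative error. It does not exclude additive error $\eps$ in time $h(\eps)\cdot|\calX|^{O(1)}$ for some function $h$, and we leave that possibility open.

\section{Hardness of Exact Computation}\label{sec:hardness}
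We reduce from the following $\NP$-hard problem~\cite{Karp72,GJ79}. Here $[n]\coloneqq\{1,\ldots,n\}$.

\begin{definition}[Subset Sum]
The input consists of positive integers $a_1,\ldots,a_n,\theta$ with $\theta\le S\coloneqq\sum_{i=1}^n a_i$. It is a ``Yes'' instance if $\sum_{i\in\calI}a_i=\theta$ for some $\calI\subseteq[n]$.
\end{definition}

\subsection{Distributions from Integers}\label{sec:encoding}
Suppose that each $x\in\calX$ is given a nonzero integer \emph{surplus} $b(x)$. Define positive integer \emph{weights} by one of two rules:
\[
    w(x)\coloneqq|b(x)|\quad\text{(noiseless case)},
    \qquad\qquad
    w(x)\coloneqq\max_{x'\in\calX}|b(x')|\quad\text{(uniform case)}.
\]
Write $b(A)$ and $w(A)$ for the sums over a set $A$, and let $W\coloneqq w(\calX)$. Since $w(x)\ge|b(x)|$, the formulas
\[
    \calD(x,1)\coloneqq\frac{w(x)+b(x)}{2W},
    \qquad
    \calD(x,0)\coloneqq\frac{w(x)-b(x)}{2W}
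\]
define a distribution, with marginal $\calD_x(x)=w(x)/W>0$. It is noiseless under the first rule and uniform under the second. Under both, every nonempty $A\subseteq\calX$ satisfies
\begin{equation}\label{eq:mean}
    \mu(A)=\frac12+\frac{b(A)}{2w(A)}.
\end{equation}

\subsection{The Reduction}
\begin{definition}\label{def:reduction}
For a Subset Sum instance, let $\calX\coloneqq[n]\cup\{u,v\}$ and
\[
    b(i)\coloneqq-a_i\quad(i\in[n]),\qquad b(u)\coloneqq\theta,\qquad b(v)\coloneqq S-\theta+1,
\]
so that $b(\calX)=1$. Let $\calD$ be either of the distributions in Section~\ref{sec:encoding}, and set
\[
    f(v)\coloneqq\frac12+\frac{1}{2(W-1)},\qquad f(x)\coloneqq\frac12\quad(x\ne v).
\]
\end{definition}

Since $W\ge|\calX|\ge3$, the values of $f$ lie in $[0,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The instance $(\calD,f)$ and the threshold $\tau=\E[y]-\E[f(x)]$ can be computed in polynomial time. By Lemma~\ref{lem:domination}, $\CalDist_{\calD}(f)\le\tau$ if and only if there is a calibrated $g\ge f$. We show that such a $g$ exists exactly for the ``Yes'' instances.

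\paragraph{``Yes'' instances.}
Suppose that $\sum_{i\in\calI}a_i=\theta$. Let $A\coloneqq\calI\cup\{u\}$ and $B\coloneqq\calX\setminus A$. Then $b(A)=0$, $b(B)=1$, and $w(B)\le W-1$. By~\eqref{eq:mean}, $\mu(A)=1/2$ and $\mu(B)\ge f(v)>1/2$. Since $v\in B$, the partition $\{A,B\}$ induces a calibrated $g\ge f$.

\paragraph{``No'' instances.}
Suppose that some $g\ge f$ is calibrated. Let $B$ be its level set containing $v$, and let $A\coloneqq\calX\setminus B$. We have
\[
    \mu(B)=g(v)\ge f(v)>\frac12+\frac1{2W}=\mu(\calX).
\]
Thus $A$ is nonempty, and the integer $b(B)$ is at least $1$ by~\eqref{eq:mean}. The set $A$ is a union of level sets of mean at least $1/2$, so $b(A)\ge0$. As $b(A)+b(B)=1$, we get $b(A)=0$. A nonempty set of surplus $0$ must contain $u$ or $v$, and $v\notin A$. Hence $A=\calI\cup\{u\}$ for some $\calI\subseteq[n]$ with $\sum_{i\in\calI}a_i=\theta$, which is impossible for a ``No'' instance.
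\end{proof}

\section{Hardness of Approximation}\label{sec:approx}
For Theorem~\ref{thm:no-FPTAS} we need $W$ to be polynomially bounded. We therefore start from the following problem, which is $\NP$-hard even when its numbers are written in unary~\cite[Problem SP15]{GJ79}.

\begin{definition}[3-Partition]
The input consists of positive integers $a_1,\ldots,a_{3m},\theta$ with $\theta/4<a_i<\theta/2$ for all $i$ and $\sum_{i=1}^{3m}a_i=m\theta$. It is a ``Yes'' instance if $[3m]$ can be partitioned into sets $\calI_1,\ldots,\calI_m$ with $\sum_{i\in\calI_j}a_i=\theta$ for all $j$. (Each such set necessarily has three elements.)
\end{definition}

\begin{definition}\label{def:strong-reduction}
For a 3-Partition instance, let $K\coloneqq m^2+1$, $\calX\coloneqq[3m]\cup\{v_1,\ldots,v_m\}$, and
\[
    b(i)\coloneqq-Ka_i\quad(i\in[3m]),\qquad b(v_j)\coloneqq K\theta+j\quad(j\in[m]).
\]
Let $\calD$ be either of the distributions in Section~\ref{sec:encoding}. Put $W_j\coloneqq2K\theta+j$ in the noiseless case and $W_j\coloneqq4(K\theta+m)$ in the uniform case, and set
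\[
    f(v_j)\coloneqq\frac12+\frac{j}{2W_j}\quad(j\in[m]),\qquad f(i)\coloneqq\frac12\quad(i\in[3m]).
\]
\end{definition}

In both cases, $W_j$ is the total weight of $v_j$ and any triple whose numbers sum to $\theta$. Moreover, $\sum_{j=1}^mW_j=W\le4m(K\theta+m)$, and the ratios $j/W_j$ lie in $(0,1)$ and increase strictly with $j$.

\begin{proof}[Proof of Theorem~\ref{thm:no-FPTAS}]
Again, we first show that a calibrated $g\ge f$ exists exactly for the ``Yes'' instances.

\paragraph{``Yes'' instances.}
Given a solution, the set $\calI_j\cup\{v_j\}$ has surplus $j$ and weight $W_j$, so its mean is $f(v_j)>1/2$. These $m$ sets induce a calibrated $g\ge f$.

\paragraph{``No'' instances.}
Suppose that some $g\ge f$ is calibrated. For each level set $A$, let $J_A\coloneqq\{j:v_j\in A\}$ and write
\[
    b(A)=Ke_A+\sum_{j\in J_A}j,
    \qquad\text{where}\quad
    e_A\coloneqq\theta|J_A|-\sum_{i\in A\cap[3m]}a_i.
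\]
Since $b(A)\ge0$ and $\sum_{j\in J_A}j<K$, the integer $e_A$ is nonnegative. These integers sum to $0$ over all level sets, so they all vanish. In particular, each $J_A$ is nonempty and $b(A)=\sum_{j\in J_A}j>0$.

For $j\in J_A$, the inequality $f(v_j)\le g(v_j)$ reads $j/W_j\le b(A)/w(A)$. Therefore,
\[
    w(A)=\sum_{j\in J_A}j\cdot\frac{w(A)}{b(A)}\le\sum_{j\in J_A}W_j.
\]
Summed over all level sets, both sides give $W$. Equality must then hold term by term, that is, $j/W_j=b(A)/w(A)$ for all $j\in J_A$. The ratios $j/W_j$ are distinct, so $|J_A|=1$. Thus there are $m$ level sets, and $e_A=0$ says that the numbers in each of them sum to $\theta$. This is impossible for a ``No'' instance.

\paragraph{The gap.}
Let $\tau=\E[y]-\E[f(x)]$. By Lemma~\ref{lem:domination}, a ``Yes'' instance has $\CalDist_{\calD}(f)=\tau$. In a ``No'' instance, every calibrated $g$ has $g(x)<f(x)$ at some $x$. Both $2f(x)-1$ and $2g(x)-1$ are fractions with denominator at most $W$, the latter by~\eqref{eq:mean}, so $2(f(x)-g(x))\ge W^{-2}$. Since $\calD_x(x)\ge1/W$, Equation~\eqref{eq:identity} gives $\CalDist_{\calD}(f)\ge\tau+W^{-3}$.

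An approximation with additive error $\eps=1/(3W^3)$ thus decides 3-Partition. As $W$ is polynomial in $m$ and $\theta$, an algorithm as in the theorem would do so in time polynomial in the length of the unary input.
\end{proof}

\end{document}
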